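# Metric Entropy of Mixed-Smoothness Classes in $L^q$: Exact Constants from Gaussian Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in closed form the leading constant in the metric entropy of the mixed-smoothness Sobolev classes $W^r_p$ in $L^q$, in every dimension $d\ge2$ and for all $1<p\le\infty$ and $1\le q<\infty$. The result covers every compact case with $r\ge1/2$, and every compact case in which $2$ lies between $p$ and $q$. The entropy numbers are asymptotically those of the Hilbertian case multiplied by $\gamma_{p'}\gamma_q$, where $\gamma_q$ is the $L^q$-norm of a standard Gaussian variable. Outside $p=q=2$, only their order was known. For $q\le2\le p$, the same law holds for every convolution operator whose singular values vary regularly and whose spectral level sets have small additive energy. As applications, we obtain the exact entropy asymptotics of multiple integration on the cube, and a closed-form extension of Pinsker's theorem to $L^p$-smoothness and $L^q$-loss for $q\le2\le p$.

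## 1 Introduction

We compute the first-order asymptotics of the metric entropy of classes of functions with bounded mixed derivative. Neither the smoothness nor the error has to be measured in a Hilbert norm. For a standard Gaussian variable $\xi$, put
$$
\gamma_q=(\mathbb E|\xi|^q)^{1/q}=\sqrt2\,\Big(\Gamma\big(\tfrac{q+1}2\big)\big/\sqrt\pi\Big)^{1/q}.
$$
Our main result, Theorem 10, states that, for $d\ge2$ and with $1/p+1/p'=1$,
$$
H\big(\varepsilon;W^r_p(\mathbb T^d),\|\cdot\|_q\big)\sim\frac{2^d}{(d-1)!\,r^{d-2}}\Big(\frac{\gamma_{p'}\gamma_q}{\varepsilon}\Big)^{1/r}\ln^{d-1}(1/\varepsilon),\qquad\varepsilon\to0. \tag{1}
$$

Explicit entropy constants for classes of finite smoothness are rare. Kolmogorov and Tikhomirov [13] found the constant for Lipschitz functions on an interval in the uniform norm. Hilbertian ellipsoids were treated by Donoho [7], Luschgy and Pagès [16], and Allard and Bölcskei [1], with applications to $L^2$-Sobolev classes in [2, 3]. The paper [1] seeks such constants in Banach spaces. It solves the problem for hyperrectangles in $\ell^\infty$ and bounds the constant for other $p$-ellipsoids in $\ell^q$. Its results for non-Hilbertian function classes contain unspecified constants, because wavelet isomorphisms are not isometries.

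The entropy of mixed-smoothness classes has been studied since 1960 by Smolyak, Dinh Dũng, Temlyakov, Belinsky, Kashin, and others, see [8, Chapter 6] and [18]. The order of growth in (1) comes from this work. The order in the uniform norm was recently settled by Bilyk, Neumayer, and Ullrich [5]. For $p=q=2$, formula (1) follows from the Hilbertian theory and the singular value asymptotics of Kühn, Sickel, and Ullrich [14]. For other pairs $(p,q)$, we know of no earlier result that gives even the existence of the constant.

Throughout, functions are real-valued and defined on a compact metrizable abelian group with Haar probability measure. The main example is $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The dual group is written additively, with characters $e_k$, and $\mathcal B_p$ is the unit ball of $L^p$.

**Definition 1 (Fourier ellipsoids).** A *multiplier* is a bounded function $\mu$ on the dual group with $\mu_{-k}=\overline{\mu_k}$. We define $T_\mu$ by $\widehat{T_\mu g}(k)=\mu_k\hat g(k)$ and put $\mathcal E_p(\mu)=T_\mu\mathcal B_p$.

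**Definition 2 (Mixed smoothness).** For $k\in\mathbb Z^d$, let $|k|_\times=\prod_i\max\{1,|k_i|\}$. A multiplier has *mixed order* $r>0$ if $|k|_\times^r\mu_k$ is bounded and, for some unimodular function $\chi$ on $\{\pm1\}^d$,
$$
|k|_\times^r\mu_k-\chi(\operatorname{sgn}k)\to0\qquad\text{as }\min_i|k_i|\to\infty.
$$
We then write $W_p^r=\mathcal E_p(\mu)$.

This includes the classes generated by Bernoulli kernels with arbitrary phases [8], which for integer $r$ correspond to the constraint $\|\partial_1^r\cdots\partial_d^rf\|_p\le1$. It also includes mixed Bessel potentials.

To see where the constant comes from, note that $\gamma_{p'}\gamma_q$ is the $L^p\to L^q$ norm of the orthogonal projection onto a space of Gaussian variables. Polynomials with spectrum in a hyperbolic cross do not form such a space, but we show that they behave like one up to a negligible amount of information. Suppose that such a polynomial is drawn from an arbitrary distribution and observed in strong noise. Then the posterior law of its value at a typical point is almost Gaussian (Theorem 5). This allows us to replace the $L^p$- and $L^q$-norms by mixed sequence norms, at the cost of exactly the factors $\gamma_{p'}$ and $\gamma_q$ (Theorem 8). What remains is a mixed ellipsoid with Hilbertian blocks.

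Several ingredients are borrowed. We cover the mixed ellipsoid by the block method of [1, 7]. Decomposing a measure by a weak Gaussian observation is an idea of Eldan [10], given its information-theoretic form by El Alaoui and Montanari [9]. Those papers control posterior covariances, whereas we need the whole one-point law. In this respect Theorem 5 is a relative of the Gaussian behavior of typical projections [6]. The passage from information to coverings follows the viewpoint of [7] and uses greedy covering [15]. Volume lower bounds for hyperbolic crosses appear in the work of Kashin and Temlyakov [12].

**Notation.** The metric entropy $H(\varepsilon;\mathcal K,\|\cdot\|)$ is the *natural* logarithm of the least number of $\varepsilon$-balls covering $\mathcal K$. The entropy number $e_n(T)$ is the infimum of the radii for which $2^{n-1}$ balls cover the image of the unit ball under $T$. Mutual information, in nats, is denoted by $I$. We put $\underline p=\min\{p,2\}$ and $\bar q=\max\{q,2\}$.

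For a finite symmetric set $\Lambda$ of frequencies, $V_\Lambda$ is the space of real functions with spectrum in $\Lambda$. It has dimension $\#\Lambda$ and carries the $L^2$ inner product, and $P_\Lambda$ is the Fourier projection onto it. The volume radius $\operatorname{vrad}\mathcal K$ of $\mathcal K\subset V_\Lambda$ is the radius of the Euclidean ball of equal volume. The hyperbolic cross is $\mathcal H(R)=\{k\in\mathbb Z^d:|k|_\times\le R\}$, and
$$
n(R):=\#\mathcal H(R)\sim\frac{2^d}{(d-1)!}\,R\ln^{d-1}R. \tag{2}
$$

## 2 Preliminaries and Technical Tools

We use the following known results.

**[K1]** ([1, Theorem 15], see also [7, 16].) Let a compact operator on a real Hilbert space have $\nu(\varepsilon)$ singular values larger than $\varepsilon$. Assume that, for some $b>0$,
$$
\nu(a\varepsilon)/\nu(\varepsilon)\to a^{-1/b}\quad\text{as }\varepsilon\to0,\quad\text{for all }a>0. \tag{3}
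$$
Equivalently, the singular values vary regularly with index $-b$. Then the image of the unit ball has metric entropy $\sim b\,\nu(\varepsilon)$.

**[K2]** ([8, Section 6.2].) Let $J_r$ be the operator on $\mathbb T^d$, $d\ge1$, with multiplier $|k|_\times^{-r}$. If $1<p\le2\le q<\infty$ and $r>1/p-1/q$, then $e_n(J_r:L^p\to L^q)=O(n^{-r}\ln^{r(d-1)}n)$.

**[K3]** (See [4].) Let $Z$ be a standard Gaussian vector in $V=V_\Lambda$ and $N=\#\Lambda$. For $q<\infty$, we have $\mathbb E\|Z\|_q\le\gamma_q\sqrt N$. Sudakov's inequality and its dual therefore give
$$
H(A;P_\Lambda\mathcal B_{q'},\|\cdot\|_2)+H(A;\mathcal B_2\cap V,\|\cdot\|_q)\le C_qN/A^2,\qquad A>0. \tag{4}
$$
Urysohn's inequality states that $\operatorname{vrad}\mathcal K\le\mathbb E\sup_{f\in\mathcal K}\langle f,Z\rangle/\mathbb E\|Z\|_2$ for convex bodies $\mathcal K\subset V$.

**[K4]** ([9, 10, 11].) Let $a$ be a finitely valued random vector in $\mathbb R^N$, let $B$ be an independent standard Brownian motion, and let $Y_t=ta+B_t$. Then $M_t=\mathbb E[a\mid Y_t]$ is a martingale, and $\operatorname{mmse}(t)=\mathbb E\|a-M_t\|^2\le N/t$ satisfies
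$$
I(a;Y_t)=\frac12\int_0^t\operatorname{mmse}(s)\,ds,\qquad\operatorname{mmse}'(t)=-\mathbb E\|\operatorname{Cov}(a\mid Y_t)\|_{\rm HS}^2.
$$

We also use the data processing inequality for relative entropy. For every event $A$, it gives
$$
D(\mathbb P\|\mathbb Q)\ge\mathbb P(A)\ln\big(1/\mathbb Q(A)\big)-\ln2. \tag{5}
$$

### 2.1 Diffuse Spectra and Gaussian Posteriors

From now on, $\Lambda$ depends on a parameter, such as $R\to\infty$, to which all asymptotic notation refers.

**Definition 3 (Diffuse spectra).** The additive energy of $\Lambda$ is
$$
\mathsf E(\Lambda)=\#\{(k_1,\dots,k_4)\in\Lambda^4:k_1+k_2=k_3+k_4\}.
$$
A family of finite symmetric sets $\Lambda$ is *diffuse* if $\mathsf E(\Lambda)=o((\#\Lambda)^3)$.

Diffuseness forces $\#\Lambda\to\infty$, and it passes to symmetric subsets of proportional size. Intervals are not diffuse, but product structure produces diffuse sets.

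**Lemma 4.** *For $i=1,\dots,d$, let $k^{(i)}_1,k^{(i)}_2,\dots$ be distinct elements of an abelian group. The set of all $(k^{(1)}_{n_1},\dots,k^{(d)}_{n_d})$ with $n_1\cdots n_d\le R$ has additive energy $O(R^3\ln^{d-1}R)$. In particular, $\mathcal H(R)$ is diffuse for $d\ge2$.*

*Proof.* See Appendix A.1.

Fix $0<t_1<t_2$ and put $N=\#\Lambda$. The *noisy observation* of a random element $f\in V_\Lambda$ is
$$
Y=(\tau,Y_\tau),\qquad Y_t=t\sqrt N f+B_t. \tag{6}
$$
Here $B$ is a standard Brownian motion in $V_\Lambda$, $\tau$ is uniform on $[t_1,t_2]$, and $f,B,\tau$ are independent. By [K4],
$$
I(f;Y)\le t_2N/2\qquad\text{whenever }\|f\|_2\le1. \tag{7}
$$

**Theorem 5 (Gaussian posteriors).** *Let $\Lambda$ be diffuse, let $f\in V_\Lambda$ be a finitely valued random element, and put $\varsigma^2(x)=\operatorname{Var}(f(x)\mid Y)$. For every fixed $q\in[1,\infty)$, and uniformly in the law of $f$,*
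$$
\mathbb E\big\|f-\mathbb E[f\mid Y]\big\|_q^q=\gamma_q^q\,\mathbb E\|\varsigma\|_q^q+o(1), \tag{8}
$$
$$
\mathbb E\|\varsigma\|_q^q=O(1),\qquad\mathbb E\|\operatorname{Cov}(f\mid Y)\|_{\rm HS}^2=O(1/N). \tag{9}
$$

*Proof.* See Section 5.1.

### 2.2 Block Decomposition

For $q>2$, the right-hand side of (8) depends on how the variance is distributed in space. We keep track of this through mixed norms.

**Definition 6 (Local decompositions).** Let $V=V_\Lambda$ be the orthogonal sum of subspaces $V_1,\dots,V_K$, called *cells*, with projections $P_1,\dots,P_K$. Put
$$
|f|_c=\sqrt K\,\|P_cf\|_2,\qquad\|f\|_{[q]}=\Big(\frac1K\sum_{c=1}^K|f|_c^q\Big)^{1/q},
$$
and let $\mathcal B_{[q]}$ be the unit ball of this norm. The decomposition is *local* if, for every bounded function $w\ge0$, there are numbers $w_c\ge0$ such that
$$
\frac1K\sum_cw_c^a\le\int w^a\quad\text{for all }a\ge1,\qquad\Big\|P_\Lambda wP_\Lambda-\sum_cw_cP_c\Big\|_{\rm HS}\le o(\sqrt N)\,\|w\|_2, \tag{10}
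$$
uniformly in $w$. Here $w$ acts by multiplication.

The dual of $\|\cdot\|_{[q]}$ is $\|\cdot\|_{[q']}$. Also, $\|\cdot\|_{[2]}=\|\cdot\|_2$, so this norm needs no decomposition.

**Lemma 7.** *Let $d\ge2$ and fix an integer $M\ge4d$. For all large $R$, there are an integer $K$ and disjoint symmetric sets $\Sigma_m\subset\mathbb Z^d$, $M\le m<M^3$, each of cardinality $2K$, whose union $\Sigma$ has the following properties.*

1. *$2KM^2\sim(M\ln(1+1/M))^{1-d}\,n(R)$ and $\#(\mathcal H(MR/2)\setminus\Sigma)\le n(3R/M)$.*
2. *Every $k\in\Sigma_m$ satisfies $\min_i|k_i|\ge\ln R$ and $\big|M^2|k|_\times/(mR)-1\big|\le2d/M$.*
3. *$V_\Sigma$ has a local decomposition into $K$ cells. Each cell is an orthogonal sum of planes, one in each $V_{\Sigma_m}$. A multiplier that depends only on $m$ and $\operatorname{sgn}k$ acts on each plane as a rotation times its modulus.*

*Proof.* See Section 5.2.

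In particular, $\Sigma\subset\mathcal H(2MR)$, and $\Sigma$ is diffuse.

### 2.3 Covering and Volume Arguments

The next theorem takes the place of a wavelet isomorphism.

**Theorem 8 (Transference).** *Let $\Lambda$ be diffuse, $N=\#\Lambda$, $1<p\le\infty$, and $1\le q<\infty$. If $p<2$ or $q>2$, assume that $V_\Lambda$ carries a local decomposition. Then, for every $\eta>0$,*
$$
H(\gamma_q+\eta;\mathcal B_{[\bar q]},\|\cdot\|_q)=o(N), \tag{11}
$$
$$
H(\gamma_{p'}+\eta;P_\Lambda\mathcal B_p,\|\cdot\|_{[\underline p]})=o(N). \tag{12}
$$

*Proof.* See Section 5.3.

A volume argument shows that nothing is lost in these two steps.

**Theorem 9.** *Let $\Lambda$ be diffuse, $N=\#\Lambda$, $1<p\le\infty$, and $1\le q<\infty$. Let $\lambda$ be a multiplier, depending on the same parameter as $\Lambda$, whose support contains $\Lambda$ and has $O(N)$ elements. Assume that $H(A;\mathcal E_2(\lambda),\|\cdot\|_2)=o(N)$ whenever $A\to\infty$. Then*
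$$
H(\gamma_{p'}\gamma_q;\mathcal E_p(\lambda),\|\cdot\|_q)\ge\sum_{k\in\Lambda}\ln|\lambda_k|-o(N).
$$

*Proof.* See Section 5.4.

## 3 Fourier Ellipsoids in Infinite Dimensions

### 3.1 Mixed Smoothness

**Theorem 10.** *Let $d\ge2$, $1<p\le\infty$, $1\le q<\infty$, and*
$$
r>\Big(\frac1p-\frac12\Big)_++\Big(\frac12-\frac1q\Big)_+. \tag{13}
$$
*For every multiplier $\mu$ of mixed order $r$, the class $W^r_p=\mathcal E_p(\mu)$ satisfies (1). Equivalently,*
$$
e_n(T_\mu:L^p\to L^q)\sim\gamma_{p'}\gamma_q\left(\frac{2^d\,r}{(d-1)!\,\ln2}\cdot\frac{\ln^{d-1}n}{n}\right)^r.
$$

*Proof.* See Section 5.5.

The constant is invariant under $(p,q)\mapsto(q',p')$. Thus, for $1<p,q<\infty$, the entropy numbers of $T_\mu$ and of its adjoint are asymptotically equal.

If $2$ lies between $p$ and $q$, then (13) is exactly the compactness condition $r>(1/p-1/q)_+$. Otherwise, the right-hand side of (13) is less than $1/2$, and we leave open the compact cases that violate (13). We also do not treat $p=1$ and $q=\infty$. There $\gamma_{p'}\gamma_q$ is infinite, which is consistent with the additional logarithmic factor in the uniform norm [5].

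### 3.2 General Spectra

For $q\le2\le p$, diffuseness is the only structure needed.

**Theorem 11.** *Let $1\le q\le2\le p\le\infty$, and let $\mu$ be a multiplier on a compact metrizable abelian group. Assume that the sets $\Lambda_\varepsilon=\{k:|\mu_k|>\varepsilon\}$ are finite and diffuse as $\varepsilon\to0$, and that $\nu(\varepsilon)=\#\Lambda_\varepsilon$ satisfies (3). Then*
$$
H(\varepsilon;\mathcal E_p(\mu),\|\cdot\|_q)\sim b\,(\gamma_{p'}\gamma_q)^{1/b}\,\nu(\varepsilon).
$$

*Proof.* See Section 5.6.

The hypotheses hold for multipliers of mixed order $b$ when $d\ge2$. They also hold for every tensor product of $d\ge2$ convolution operators whose $n$-th singular values are $\sim c_in^{-b}$. Indeed, in that case $\nu(\varepsilon)\sim R\ln^{d-1}R/(d-1)!$ with $R=(c_1\cdots c_d/\varepsilon)^{1/b}$, and Lemma 4 applies.

## 4 Applications to Integration Operators and Minimax Estimation

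Periodicity is not essential for the basic example of an operator of mixed order. Let
$$
\mathcal I_dg(x)=\int_0^{x_1}\!\!\cdots\int_0^{x_d}g(y)\,dy,\qquad x\in[0,1]^d.
$$

**Corollary 12.** *For all $d\ge2$, $1<p\le\infty$, and $1\le q<\infty$,*
$$
H(\varepsilon;\mathcal I_d\mathcal B_p,\|\cdot\|_q)\sim\frac{\gamma_{p'}\gamma_q}{\pi^d(d-1)!}\,\varepsilon^{-1}\ln^{d-1}(1/\varepsilon).
$$

*Proof.* See Section 5.7.

For instance, the distribution functions of measures on the unit square with density between $0$ and $1$ have $L^1$-entropy $\sim\pi^{-3}\varepsilon^{-1}\ln(1/\varepsilon)$.

Next, suppose that we observe $f+\sigma\dot W$, where $\dot W$ is Gaussian white noise. The minimax risk is
$$
\mathcal R_q(\sigma;\mathcal K)=\inf_{\tilde f}\sup_{f\in\mathcal K}\mathbb E\|\tilde f-f\|_q,
$$
where the infimum is over all estimators. Pinsker [17] found its exact asymptotics in the Hilbertian case.

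**Theorem 13.** *Under the assumptions of Theorem 11, define $\kappa=\kappa(\sigma)$ and $\Pi=\Pi(\sigma)$ by*
$$
\sigma^2\sum_{k\in\Lambda_\kappa}\frac{|\mu_k|/\kappa-1}{|\mu_k|^2}=\gamma_{p'}^2,\qquad\Pi^2=\sigma^2\sum_{k\in\Lambda_\kappa}\Big(1-\frac{\kappa}{|\mu_k|}\Big).
$$
*Then, as $\sigma\to0$,*
$$
\mathcal R_q(\sigma;\mathcal E_p(\mu))\sim\gamma_q\Pi\sim\gamma_q\,\gamma_{p'}^{1/(2b+1)}\,\mathcal R_2(\sigma;\mathcal E_2(\mu)).
$$

*Proof.* See Section 5.8.

## 5 Proofs of the Main Results

### 5.1 Proof of Theorem 5

Constants in this proof depend only on $q,t_1,t_2$. Put
$$
a=\sqrt Nf,\qquad\theta=\big(\mathsf E(\Lambda)/N^3\big)^{1/2}=o(1),\qquad v_x=N^{-1/2}\sum_{k\in\Lambda}e_k(\cdot-x).
$$
The $v_x$ are unit vectors in $V=V_\Lambda$, and $f(x)=\langle a,v_x\rangle$. Moreover, $\langle v_x,v_y\rangle=\rho(x-y)$, where $\rho=N^{-1}\sum_{k\in\Lambda}e_k$. For $z\in V$ and $A\in V^{\otimes3}$, with Euclidean norms,
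$$
\int\langle z,v_x\rangle^2dx=\frac{\|z\|^2}N,\qquad\int\langle A,v_x^{\otimes3}\rangle^2dx\le\frac{\theta\|A\|^2}N. \tag{14}
$$
For the inequality, note that the map $A\mapsto\langle A,v_\cdot^{\otimes3}\rangle$ composed with its adjoint is convolution with $\rho^3$. This convolution has norm at most
$$
\int|\rho|^3\le\Big(\int\rho^2\int\rho^4\Big)^{1/2}=\Big(\frac1N\cdot\frac{\mathsf E(\Lambda)}{N^4}\Big)^{1/2}=\frac\theta N.
$$

**Moment bounds.** Let $X_x=f(x)-\mathbb E[f(x)\mid Y]$. Then $X_x=\mathbb E[\zeta\mid Y]-\zeta$, where $\zeta=\langle B_\tau,v_x\rangle/\tau$. The Cauchy–Schwarz and Jensen inequalities give
$$
\mathbb Ee^{\alpha X_x}\le e^{2\alpha^2/t_1},\qquad\alpha\in\mathbb R. \tag{15}
$$
This implies the first bound in (9). The second follows by integrating the formula for $\operatorname{mmse}'$ in [K4] over $[t_1,t_2]$ and dividing by $N^2$.

**Smoothing the posterior mean.** By Bayes' formula, $M_t=m_t(Y_t)$, where
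$$
m_t(y)=\frac{\mathbb E\big[a\,e^{\langle a,y\rangle-t\|a\|^2/2}\big]}{\mathbb E\,e^{\langle a,y\rangle-t\|a\|^2/2}}.
$$
Let $\delta=\theta^{1/3}$, which we may assume is less than $t_1/2$, and let $s=t-\delta$. Given $Y_t=y$, the vector $Y_s$ has the law of $y^\ast=(s/t)y+\sqrt{s\delta/t}\,Z$, with $Z$ standard Gaussian. Define $\tilde m_t(y)=\mathbb E\,m_s(y^\ast)$, so that $\tilde m_t(Y_t)=\mathbb E[M_s\mid Y_t]$. Then
$$
\mathbb E\|(m_t-\tilde m_t)(Y_t)\|^2\le\mathbb E\|M_t-M_s\|^2=\operatorname{mmse}(t-\delta)-\operatorname{mmse}(t).
$$
Averaging over $t$ yields
$$
\mathbb E\|(m_\tau-\tilde m_\tau)(Y_\tau)\|^2\le C\delta N. \tag{16}
$$

Put $u_s(y)=m_s(y)-y/s$. Since $u_s(Y_s)=-\mathbb E[B_s/s\mid Y_s]$, we have $\mathbb E\|u_s(Y_s)\|^2\le N/s$. Affine terms do not affect second derivatives, so differentiating the Gaussian density gives
$$
\nabla^2\tilde m_t(y)=\frac s{t\delta}\,\mathbb E\big[u_s(y^\ast)\otimes(Z\otimes Z-\mathrm{Id})\big].
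$$
By Bessel's inequality for Hermite polynomials of degree two, the last expectation has squared norm at most $2\,\mathbb E\|u_s(y^\ast)\|^2$. Hence
$$
\mathbb E\|\nabla^2\tilde m_\tau(Y_\tau)\|^2\le CN/\delta^2. \tag{17}
$$

**The posterior Laplace transform.** Let $\Psi_x(\alpha)=\ln\mathbb E[e^{\alpha f(x)}\mid Y]$. Bayes' formula gives
$$
\Psi_x'(\alpha)=\langle m_\tau(Y_\tau+\alpha v_x),v_x\rangle.
$$
The law of $B_t+\alpha v_x$ has a density with $L^2$-norm $e^{\alpha^2/(2t)}$ relative to the law of $B_t$. Thus, for fixed $x$, $|\alpha|\le1$, and measurable $F$,
$$
\mathbb E|F(\tau,Y_\tau+\alpha v_x)|\le C\big(\mathbb EF(\tau,Y_\tau)^2\big)^{1/2}.
$$
We apply this for each $x$, integrate in $x$, and use (14), (16), and (17). With $\psi_x(\alpha)=\langle\tilde m_\tau(Y_\tau+\alpha v_x),v_x\rangle$, we obtain
$$
\mathbb E\int|\Psi_x'(\alpha)-\psi_x(\alpha)|\,dx\le C\sqrt\delta,\qquad\mathbb E\int|\psi_x''(\alpha)|\,dx\le C\sqrt\theta/\delta,\qquad|\alpha|\le1.
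$$
Let $\Delta_x$ be the distance in $C[-1,1]$ from $\Psi_x$ to the polynomials of degree at most two. Taylor's formula with integral remainder now gives
$$
\mathbb E\int\Delta_x\,dx\le C\theta^{1/6}. \tag{18}
$$

**Conclusion.** Consider a sequence of centered random variables $X$ for which $\mathbb Ee^{2|X|}$ is bounded. Suppose that the distance in $C[-1,1]$ from their log-Laplace transforms to the polynomials of degree at most two tends to zero. Every weak limit point then has a quadratic log-Laplace transform on $[-1,1]$, and hence is Gaussian, possibly degenerate. Moments converge along weakly convergent subsequences, so $\mathbb E|X|^q-\gamma_q^q(\mathbb EX^2)^{q/2}\to0$.

Combining this observation with (15), (18), and Markov's inequality shows that
$$
\mathbb E\big[|X_x|^q\mid Y\big]-\gamma_q^q\,\varsigma(x)^q\to0
$$
in probability with respect to $(x,Y)$, uniformly in the law of $f$. By (15), this difference is bounded in $L^2$. It therefore tends to zero in mean, which proves (8). ∎

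### 5.2 Proof of Lemma 7

Put $L=\ln R$. Implied constants may depend on $M$ and $d$. Summing the $(d-1)$-dimensional version of (2) over one coordinate gives, uniformly in $z>0$,
$$
\#\big\{k\in\mathcal H(2MR):z\le\max\{1,|k_i|\}\le zL^2\big\}=O(RL^{d-2}\ln L)=o(n(R)). \tag{19}
$$

**The boxes.** Let $a_j=\lceil(1+1/M)^j\rceil$. A *column* $Q$ consists of indices $j_1,\dots,j_{d-1}$ and signs $\iota\in\{\pm1\}^d$ with $\iota_1=1$, such that
$$
a_{j_i}\ge L\quad(i<d),\qquad b_d:=\Big\lfloor\frac R{M^2a_{j_1}\cdots a_{j_{d-1}}}\Big\rfloor\ge L.
$$
Put $b_i=a_{j_i+1}-a_{j_i}$ for $i<d$, and
$$
\Lambda_{Q,m}=\big\{k:\ a_{j_i}\le\iota_ik_i<a_{j_i+1}\ (i<d),\quad mb_d\le\iota_dk_d<(m+1)b_d\big\}.
$$
The boxes $\pm\Lambda_{Q,m}$ are disjoint. Let $\Sigma_m$ be their union over $Q$, and let $K=\sum_Qb_1\cdots b_d$.

Each box has $(1+o(1))R/M^{d+1}$ elements, and the number of columns is asymptotic to
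$$
\frac{2^{d-1}}{(d-1)!}\Big(\frac L{\ln(1+1/M)}\Big)^{d-1}.
$$
This gives the asymptotics of $K$. On $\Sigma_m$, the ratio $M^2|k|_\times/(mR)$ lies between $1-1/L$ and $(1+1/M)^d$, which gives property 2.

Suppose that $2R/M\le|k|_\times\le MR/2$ and $\min_i|k_i|\ge L^2$. For large $R$, the indices determined by $|k_1|,\dots,|k_{d-1}|$ then satisfy the conditions for a column, and $M\le|k_d|/b_d<M^3$. Hence $k\in\Sigma$. By (19), the set $\mathcal H(MR/2)\setminus\Sigma$ has at most $n(2R/M)+o(n(R))$ elements. This completes property 1.

**The cells.** Let $G_Q$ be the grid $\prod_i\big((2\pi/b_i)\mathbb Z/2\pi\mathbb Z\big)$. The functions
$$
(b_1\cdots b_d)^{-1/2}\sum_{k\in\Lambda_{Q,m}}e_k(\cdot-x),\qquad x\in G_Q,
$$
form an orthonormal basis of the complex polynomials with spectrum in $\Lambda_{Q,m}$. The real and imaginary parts of each of them span a plane. The cell $c=(Q,x)$ is the sum of these planes over $m$. There are $K$ cells, and the assertion about multipliers follows because they are constant on each box.

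**Locality.** Let $\Phi_Q$ be the Fejér-type kernel with Fourier coefficients $\varphi_Q(h)=\prod_i(1-2|h_i|/b_i)_+$. It is nonnegative by Poisson summation and has mean one. Put $w_{(Q,x)}=(w*\Phi_Q)(x)$. Jensen's inequality gives $(w*\Phi_Q)^a\le w^a*\Phi_Q$, and the average of the right-hand side over $G_Q$ is $\int w^a$. This proves the first part of (10).

In the Fourier basis, the two operators in (10) have matrices $\sum_h\hat w(h)A_h$ and $\sum_h\hat w(h)A'_h$, defined as follows. We have $A_he_l=e_{l+h}$ if $l+h\in\Sigma$, and $A_he_l=0$ otherwise. For $l\in\pm\Lambda_{Q,m}$, we have $A'_he_l=\varphi_Q(h)e_k$, where $k$ lies in the same box as $l$ and $k_i\equiv l_i+h_i\pmod{b_i}$ for all $i$.

Each matrix position belongs to the support of at most one $A_h$ and at most one $A'_h$. The squared Hilbert–Schmidt norm in (10) is therefore at most
$$
2\sum_h|\hat w(h)|^2\,\|A_h-A'_h\|_{\rm HS}^2.
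$$
It remains to show that $\|A_h-A_h'\|_{\rm HS}^2=o(n(R))$, uniformly in $h$.

Fix $h$. Each $l\in\Sigma$ contributes at most $2$ to this squared norm. By (19), we may thus restrict attention to those $l$ for which every coordinate satisfies either $|h_i|\ge L|l_i|$ or $|h_i|\le|l_i|/L$.

- Suppose that the first alternative holds for some $i$. Then $|l+h|_\times\ge2^{-d}L|l|_\times>2MR$, so $A_he_l=0$. Also $|h_i|\ge b_i$, so $A'_he_l=0$.
- Otherwise, $|h_i|\le M^3b_i/L$ for all $i$, and hence $\varphi_Q(h)=1-O(1/L)$. The shift by $h$ moves only a fraction $O(1/L)$ of the box of $l$ out of that box. For the remaining $l$, we have $\|(A_h-A_h')e_l\|_2=O(1/L)$.

Summing over $l$ proves the claim. ∎

### 5.3 Proof of Theorem 8

We first state the link between information and coverings.

**Lemma 14.** *Let $\mathcal K$ lie in the ball of radius $N$ of an $N$-dimensional normed space, $N\ge2$. Suppose that every finitely valued random $f\in\mathcal K$ can be coupled with a random vector $y$ such that $I(f;y)\le I_0$ and $\mathbb E\|f-y\|\le\gamma$. Then, for every $\eta>0$,*
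$$
H(\gamma+2\eta;\mathcal K,\|\cdot\|)\le C_{\gamma,\eta}(I_0+\ln N).
$$

*Proof.* See Appendix A.2.

The sets in (11) and (12) lie in balls of radius $\sqrt N$. Indeed, $\|f\|_\infty\le\sqrt N\|f\|_2$ on $V_\Lambda$, and $\|P_\Lambda g\|_2\le\sqrt N\|g\|_1$.

We claim that, uniformly over finitely valued random $f\in\mathcal B_{[\bar q]}$, the observation (6) satisfies
$$
\mathbb E\big\|f-\mathbb E[f\mid Y]\big\|_q\le\gamma_q+o(1). \tag{20}
$$
By Theorem 5, it suffices to show that $\mathbb E\|\varsigma\|_q^q\le1+o(1)$. For $q\le2$, this follows from $\|\varsigma\|_q\le\|\varsigma\|_2\le1$.

For $q>2$, apply (10) to $w=\varsigma^{q-2}$, and write $\mathsf C=\operatorname{Cov}(f\mid Y)$. Then
$$
\|\varsigma\|_q^q=\operatorname{tr}(P_\Lambda wP_\Lambda\mathsf C)\le\mathbb E\Big[\frac1K\sum_cw_c|f|_c^2\,\Big|\,Y\Big]+o(\sqrt N)\,\|w\|_2\|\mathsf C\|_{\rm HS}.
$$
By Hölder's and Young's inequalities, the first term on the right is at most
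$$
\|w\|_{q/(q-2)}=\|\varsigma\|_q^{q-2}\le(1-2/q)\|\varsigma\|_q^q+2/q.
$$
The second term has expectation $o(1)$, by (9) and the Cauchy–Schwarz inequality. Rearranging proves (20).

Since $\|f\|_2\le1$ on $\mathcal B_{[\bar q]}$ and $t_2$ can be fixed arbitrarily small, (7), (20), and Lemma 14 give (11).

For (12), set $q=p'$, so that $\|\cdot\|_{[\underline p]}$ is dual to $\|\cdot\|_{[\bar q]}$. Fix a large $A$. By (4), the set $P_\Lambda\mathcal B_p$ splits into at most $\exp(CN/A^2)$ pieces, each contained in an $L^2$-ball of radius $A$. Let $h$ be a finitely valued random element of one piece. Put $J=\lceil A^2/\eta^2\rceil$ and $t_2=2t_1=1/(JA^2)$.

We construct $\sigma$-fields $\mathcal F_0\subset\dots\subset\mathcal F_J$, starting from the trivial one. Given $\mathcal F_j$, put $h_j=\mathbb E[h\mid\mathcal F_j]$. Let $f_j\in\mathcal B_{[\bar q]}$ be the norming functional of $h-h_j$, taken to be zero if $h=h_j$. Conditionally on $\mathcal F_j$, it is finitely valued. We obtain $\mathcal F_{j+1}$ by adjoining an observation (6) of $f_j$ with fresh noise. By (7) and the chain rule,
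$$
I(h;h_j)\le N/A^2,\qquad j\le J.
$$

The martingale increments satisfy $\sum_{j<J}\mathbb E\|h_{j+1}-h_j\|_2^2\le A^2$. Hence some $j<J$ has $\mathbb E\|h_{j+1}-h_j\|_2\le\eta$. For this $j$,
$$
\begin{aligned}
\mathbb E\|h-h_j\|_{[\underline p]}&=\mathbb E\langle f_j,h-h_{j+1}\rangle+\mathbb E\langle f_j,h_{j+1}-h_j\rangle\\
&\le\mathbb E\big\langle f_j-\mathbb E[f_j\mid\mathcal F_{j+1}],h\big\rangle+\eta\\
&\le\mathbb E\big\|f_j-\mathbb E[f_j\mid\mathcal F_{j+1}]\big\|_q+\eta\le\gamma_q+\eta+o(1).
\end{aligned}
$$
Here we used $h\in P_\Lambda\mathcal B_p$, and then (20) conditionally on $\mathcal F_j$.

Applying Lemma 14 to each piece bounds the entropy of $P_\Lambda\mathcal B_p$ at radius $\gamma_q+4\eta$ by $C_\eta(N/A^2+\ln N)$. As $A$ and $\eta$ are arbitrary, (12) follows. ∎

### 5.4 Proof of Theorem 9

For $1\le q<\infty$, let $\phi_q(z)=\operatorname{sgn}(z)(|z|/\gamma_q)^{q-1}$.

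**Lemma 15.** *Let $\Lambda$ be diffuse. Let $G\in V_\Lambda$ be a centered stationary Gaussian field with variance one and $\max_k\mathbb E|\hat G(k)|^2=O(1/N)$. Write $\phi_q(G)=\gamma_qG+u_q$. Then*
$$
\mathbb E\|\phi_q(G)\|_{q'}\le1,\qquad\mathbb E\|u_q\|_2^2=O(1),\qquad\sup_k\mathbb E|\hat u_q(k)|^2=o(1/N),
$$
*where the supremum is over all frequencies.*

*Proof.* See Appendix A.3.

We apply the lemma to $G=Z/\sqrt N$, where $Z$ is standard Gaussian in $V=V_\Lambda$.

**The volume of the $L^q$-ball.** Let $f$ be uniform on $\mathcal K=\mathcal B_q\cap V$. The law of $f(x)$ is symmetric and log-concave, and it does not depend on $x$. In particular, $\mathbb E|f(x)|=\mathbb E\|f\|_1\le1$. Moments of log-concave laws are comparable [4], so $\mathbb E\|f\|_2^2\le C$. Hence, for a suitable constant $C'$, the set $\mathcal K'=\mathcal K\cap C'\mathcal B_2$ has at least half the volume of $\mathcal K$.

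For $f\in\mathcal K'$, we have
$$
\gamma_q\langle f,G\rangle\le\|\phi_q(G)\|_{q'}+C'\|P_\Lambda u_q\|_2.
$$
The right-hand side has expectation at most $1+o(1)$, and $\mathbb E\|G\|_2\to1$. Urysohn's inequality gives $\operatorname{vrad}\mathcal K\le(1+o(1))/\gamma_q$.

If $S$ is the intersection of $V$ with an arbitrary $L^q$-ball of radius $\varrho$, then $(S-S)/2\subset\varrho\mathcal K$. By the Brunn–Minkowski inequality,
$$
\operatorname{vrad}S\le(1+o(1))\,\varrho/\gamma_q. \tag{21}
$$

**A large set close to the ellipsoid.** Let $\Sigma$ be the support of $\lambda$, and fix $\eta\in(0,1)$. If $\delta\to0$ slowly enough, the set
$$
\mathcal G=\big\{G\in V:\ \|\phi_{p'}(G)\|_p\le1+\eta,\quad\|P_\Sigma u_{p'}\|_2\le\delta,\quad\|G\|_2^2\ge1-\eta\big\}
$$
has probability at least $\eta/(1+\eta)-o(1)$. On $\mathcal G$, the density of $G$ is at most $(N/2\pi)^{N/2}e^{-N(1-\eta)/2}$. Since $\operatorname{vol}(\mathcal B_2\cap V)^{1/N}\sim\sqrt{2\pi e/N}$, it follows that $\operatorname{vrad}\mathcal G\ge e^{-\eta/2}-o(1)$. Moreover,
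$$
\gamma_{p'}T_\lambda\mathcal G\subset(1+\eta)\,\mathcal E_p(\lambda)+\delta\,\mathcal E_2(\lambda).
$$

By hypothesis, $\delta\mathcal E_2(\lambda)$ is covered by $e^{o(N)}$ Euclidean balls of radius $\sqrt\delta$ in $V_\Sigma$. By (4), it is then covered by $e^{o(N)}$ $L^q$-balls of radius $\eta\gamma_{p'}\gamma_q$. Let $H$ be the entropy to be estimated. We have shown that $\gamma_{p'}T_\lambda\mathcal G\subset V$ is covered by $e^{H+o(N)}$ $L^q$-balls of radius $(1+2\eta)\gamma_{p'}\gamma_q$. Comparing volumes by (21) gives
$$
H\ge\sum_{k\in\Lambda}\ln|\lambda_k|-3\eta N-o(N).
$$
Since $\eta$ is arbitrary, the proof is complete. ∎

### 5.5 Proof of Theorem 10

We first fix a small $\eta>0$, then a large $M$, and then let $R\to\infty$. Constants $C$ are independent of all three, and constants $C_\eta$ are independent of $M$ and $R$. Take $\Sigma$ from Lemma 7 and define
$$
\lambda_k=\chi(\operatorname{sgn}k)\,(M^2/m)^r\quad\text{for }k\in\Sigma_m,\qquad\lambda_k=0\quad\text{for }k\notin\Sigma.
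$$
The following two lemmas treat $\lambda$ and the remainder $R^r\mu-\lambda$.

**Lemma 16.** $H\big(1+\eta;T_\lambda\mathcal B_{[\underline p]},\|\cdot\|_{[\bar q]}\big)\le2KM^2r(1+\eta)^3+C_\eta K$.

*Proof.* See Appendix A.4.

**Lemma 17.** *If $M$ is large enough in terms of $\eta$, then $H\big(\eta;\mathcal E_p(R^r\mu-\lambda),\|\cdot\|_q\big)\le3\eta\,n(R)$ for all large $R$.*

*Proof.* See Appendix A.5.

**Upper bound.** We have $\mathcal E_p(\lambda)=T_\lambda P_\Sigma\mathcal B_p$. Composing the coverings from (12), Lemma 16, and (11) gives
$$
H\big((\gamma_{p'}+\eta)(1+\eta)(\gamma_q+\eta);\mathcal E_p(\lambda),\|\cdot\|_q\big)\le2KM^2r(1+\eta)^3+C_\eta K+o(n(R)).
$$
By Lemma 7, the right-hand side is at most $(r+C\eta)n(R)$ for large $M$ and $R$. Since $R^r\mathcal E_p(\mu)\subset\mathcal E_p(\lambda)+\mathcal E_p(R^r\mu-\lambda)$, Lemma 17 yields
$$
H\big((\gamma_{p'}\gamma_q+C\eta)R^{-r};\mathcal E_p(\mu),\|\cdot\|_q\big)\le(r+C\eta)\,n(R). \tag{22}
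$$

**Lower bound.** The set $\Lambda=\bigcup_{M\le m<M^2}\Sigma_m$ is diffuse, and $|\lambda_k|\le M^r$. Theorem 9 therefore applies and gives
$$
H(\gamma_{p'}\gamma_q;\mathcal E_p(\lambda),\|\cdot\|_q)\ge2Kr\sum_{M\le m<M^2}\ln\frac{M^2}m-o(n(R)).
$$
The sum is asymptotic to $M^2$ as $M\to\infty$. Hence the right-hand side is at least $(r-\eta)n(R)$ for large $M$ and $R$. Since $\mathcal E_p(\lambda)\subset R^r\mathcal E_p(\mu)+\mathcal E_p(R^r\mu-\lambda)$, we obtain
$$
H\big((\gamma_{p'}\gamma_q-\eta)R^{-r};\mathcal E_p(\mu),\|\cdot\|_q\big)\ge(r-4\eta)\,n(R). \tag{23}
$$

In (22) and (23), choose $R$ so that the radius equals $\varepsilon$. Inserting (2) and letting $\eta\to0$ proves (1). The formula for the entropy numbers follows by inversion. ∎

### 5.6 Proof of Theorem 11

Fix a small $\eta>0$. Put $\Sigma=\Lambda_{\eta\varepsilon}$ and $\lambda=\varepsilon^{-1}\mu\mathbf 1_\Sigma$. By (3), $\#\Sigma=O(\nu(\varepsilon))$. Since $q\le2\le p$, we have $\|\varepsilon^{-1}T_\mu g-T_\lambda g\|_q\le\eta$ for all $g\in\mathcal B_p$.

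Both mixed norms in Theorem 8 are now Euclidean. Composing the coverings from (12), [K1], and (11) gives
$$
H\big((\gamma_{p'}\gamma_q+C\eta)\varepsilon;\mathcal E_p(\mu),\|\cdot\|_q\big)\le(b+o(1))\,\nu(\varepsilon).
$$
By [K1] and (3), Theorem 9 applies with $\Lambda=\Lambda_\varepsilon$. Together with Karamata's theorem, it gives
$$
H\big((\gamma_{p'}\gamma_q-\eta)\varepsilon;\mathcal E_p(\mu),\|\cdot\|_q\big)\ge\int_\varepsilon^\infty\nu(t)\frac{dt}t-o(\nu(\varepsilon))=(b-o(1))\,\nu(\varepsilon).
$$
We conclude by using (3) and letting $\eta\to0$. ∎

### 5.7 Proof of Corollary 12

Let $\mathcal J$ be periodic integration on $[0,1]$, with multiplier $(2\pi ik)^{-1}$ for $k\ne0$ and $0$ for $k=0$. Then
$$
\mathcal I_1g(x)=\mathcal Jg(x)+x\int_0^1g(y)\,dy-\int_0^1\big(y-\tfrac12\big)g(y)\,dy.
$$
Expand $\mathcal I_d=\mathcal I_1^{\otimes d}$ accordingly. Condition (13) always holds for $r=1$. After rescaling, Theorem 10 shows that the term $\mathcal J^{\otimes d}$ has the asserted entropy.

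Every other term contains a rank-one factor with bounded kernel. It therefore factors boundedly through $\mathcal J^{\otimes d'}:L^p\to L^q$ for some $d'<d$. If $d'=0$, the term has rank one. Otherwise, write $\mathcal J^{\otimes d'}=J_{r_2}UJ_{r_1}$, where $U$ is bounded on $L^2$, $r_1+r_2=1$, $r_1>1/\underline p-1/2$, and $r_2>1/2-1/\bar q$. By [K2], each of these terms has entropy $O_\eta(\varepsilon^{-1}\ln^{d-2}(1/\varepsilon))$ at radius $\eta\varepsilon$. This is negligible for every $\eta>0$. ∎

### 5.8 Proof of Theorem 13

Put $N=\nu(\kappa)$. By (3), the empirical distribution of $\kappa/|\mu_k|$, $k\in\Lambda_\kappa$, converges to the law of $U^b$, with $U$ uniform on $[0,1]$. Hence
$$
\gamma_{p'}^2\kappa^2\sim\frac{b\,\sigma^2N}{(b+1)(2b+1)},\qquad\Pi^2\sim\frac{b\,\sigma^2N}{b+1}. \tag{24}
$$
In particular, $\kappa\asymp\Pi\asymp\sigma\sqrt N$. By (3) and (24), $\Pi$ is asymptotic to $\gamma_{p'}^{1/(2b+1)}$ times its value for $p=2$. It thus suffices to prove the first equivalence. Fix a small $\eta>0$.

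**Upper bound.** Pinsker's estimator multiplies the $k$-th observed coefficient by $(1-\kappa/|\mu_k|)_+$. On $\gamma_{p'}\mathcal E_2(\mu)$, its mean squared $L^2$-error is at most
$$
\gamma_{p'}^2\kappa^2+\sigma^2\sum_{k\in\Lambda_\kappa}(1-\kappa/|\mu_k|)^2=\Pi^2. \tag{25}
$$

Let $\Sigma=\Lambda_{\eta\kappa}$. Replacing $f$ by $P_\Sigma f$ costs at most $\eta\kappa$. By Wald's minimax theorem [19], the minimax risk over the bounded finite-dimensional set $P_\Sigma\mathcal E_p(\mu)$ is the supremum of the Bayes risks of finitely supported priors. Let $f$ be drawn from such a prior.

Put $a=f/\sigma$ and $Y_t=ta+B_t$ in $V_\Sigma$. Then $Y_1$ is the rescaled observation, and $Y_t$ can be simulated from it for $t\le1$. Apply Theorem 5 to $a/\sqrt{\#\Sigma}$, with $[t_1,t_2]=[1-\eta,1]$. As $q\le2$, the Bayes risk is at most
$$
\gamma_q\,\sigma\operatorname{mmse}(1-\eta)^{1/2}+o(\Pi).
$$

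By (12), $P_\Sigma\mathcal E_p(\mu)$ is covered by $e^{o(N)}$ translates of $(\gamma_{p'}+\eta)P_\Sigma\mathcal E_2(\mu)$. Let $\iota$ be the index of the first translate containing $f$, and let $\operatorname{mmse}_\iota$ be the minimum mean squared error for $a$ when $\iota$ is also observed. By [K4],
$$
\frac12\int_0^1(\operatorname{mmse}-\operatorname{mmse}_\iota)\,dt=I(\iota;Y_1)=o(N).
$$
The integrand is nonnegative, so it is $o(N)$ at some $t\in[1-2\eta,1-\eta]$. Applying the estimator in (25) within the known translate gives
$$
\sigma^2\operatorname{mmse}(1-\eta)\le\sigma^2\operatorname{mmse}_\iota(t)+o(\Pi^2)\le(1+C\eta)\Pi^2.
$$
All bounds are uniform in the prior. Thus $\mathcal R_q(\sigma;\mathcal E_p(\mu))\le(\gamma_q+C\eta)\Pi$ for small $\sigma$.

**Lower bound.** Let $G\in V_{\Lambda_\kappa}$ be centered, stationary, and Gaussian, with
$$
\mathbb E|\hat G(k)|^2=\frac{\sigma^2(|\mu_k|/\kappa-1)}{\gamma_{p'}^2|\mu_k|^2}.
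$$
These variances sum to one and are $O(1/N)$, so Lemma 15 applies. Put
$$
f=T_\mu\phi_{p'}(G)=f_1+f_2,\qquad f_1=\gamma_{p'}T_\mu G,\qquad f_2=T_\mu u_{p'}.
$$
We claim that $\beta_k=\mathbb E|\hat f_2(k)|^2/\sigma^2$ satisfies
$$
\sum_k\ln(1+\beta_k)=o(N). \tag{26}
$$
By Lemma 15, $\beta_k\le o(1)|\mu_k|^2/\kappa^2$ uniformly in $k$. Fix a small $\delta>0$. Frequencies with $|\mu_k|\le\delta\kappa$ contribute at most $C\delta^2N$, because $\mathbb E\|u_{p'}\|_2^2=O(1)$. Those with $\delta\kappa<|\mu_k|\le\kappa/\delta$ contribute $o(N)$. By Karamata's theorem, the others contribute at most
$$
\sum_{k\in\Lambda_{\kappa/\delta}}\ln\big(1+\delta^2|\mu_k|^2/\kappa^2\big)\le C\delta^{1/b}N.
$$
This proves (26).

It can only help the estimator to observe separately
$$
Y^{(1)}=f_1+\sqrt{1-\eta}\,\sigma\dot W_1,\qquad Y^{(2)}=f_2+\sqrt\eta\,\sigma\dot W_2,
$$
with independent noises. These observations are independent given $G$. The Gaussian capacity bound and (26) give
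$$
I(G;Y^{(2)}\mid Y^{(1)})\le I(G;Y^{(2)})\le\frac12\sum_k\ln(1+\beta_k/\eta)=o(N). \tag{27}
$$
Also, keeping the coefficients of $Y^{(2)}$ with $\beta_k>1$ estimates $f_2$ with mean squared $L^2$-error at most $\sigma^2\sum_k\min\{\beta_k,1\}=o(\Pi^2)$.

Given $Y^{(1)}$, the field $X=f_1-\mathbb E[f_1\mid Y^{(1)}]$ is stationary and Gaussian. Its $k$-th spectral variance, for $k\in\Lambda_\kappa$, lies between $(1-\eta)\sigma^2(1-\kappa/|\mu_k|)$ and $\sigma^2$. Hence $(\mathbb E\|X\|_q^q)^{1/q}\ge\sqrt{1-\eta}\,\gamma_q\Pi$. Since $q\le2$, the norm $\|X\|_q$ is a $\sigma$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration and Anderson's inequality, every $L^q$-ball of radius $(1-\eta)\gamma_q\Pi$ therefore contains $f_1$ with conditional probability at most $e^{-c_\eta N}$.

Now apply (5), with $\mathbb Q$ the law under which $G$ and $Y^{(2)}$ are made independent given $Y^{(1)}$. By (27), any estimator of $f_1$ has error at most $(1-\eta)\gamma_q\Pi$ only with probability $o(1)$. Subtracting the estimate of $f_2$, we find, uniformly over estimators $\tilde f$,
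$$
\mathbb P\big(\|\tilde f-f\|_q\le(1-2\eta)\gamma_q\Pi\big)=o(1).
$$
The event $f\in(1+\eta)\mathcal E_p(\mu)$ has probability at least $\eta/(1+\eta)$. Conditioning on it, and using scaling and monotonicity in $\sigma$, we get
$$
(1+\eta)\,\mathcal R_q(\sigma;\mathcal E_p(\mu))\ge\mathcal R_q\big(\sigma;(1+\eta)\mathcal E_p(\mu)\big)\ge(1-2\eta-o(1))\,\gamma_q\Pi.
$$
Letting $\eta\to0$ completes the proof. ∎

## A Proofs of Auxiliary Results

### A.1 Proof of Lemma 4

Let $\ell=\lfloor\log_2R\rfloor$. The set is contained in the union of the blocks $\{2^{j_i}\le n_i<2^{j_i+1}\text{ for all }i\}$ with $j_i\ge0$ and $|j|=\sum_ij_i\le\ell$.

Consider four blocks $j^1,\dots,j^4$ with coordinatewise maximum $j^\ast$. In each coordinate, the entry from the largest block is determined by the other three. These blocks therefore contribute at most $2^{|j^1|+\dots+|j^4|-|j^\ast|}$ additive quadruples.

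Write $|j^\ast|=\ell+t$. At most $(z+1)^{d-1}$ indices $j\le j^\ast$ have $|j|=|j^\ast|-z$. Hence
$$
\sum_{j\le j^\ast,\ |j|\le\ell}2^{|j|}\le C(1+t_+)^{d-1}2^{\ell+t-t_+}.
$$
Summing over $j^\ast$ bounds the energy by
$$
C\,2^{3\ell}\sum_{t\ge-\ell}(\ell+t+1)^{d-1}(1+t_+)^{4d}\,2^{3t-4t_+}=O(2^{3\ell}\ell^{d-1}).
$$
For the last assertion, enumerate $\mathbb Z$ as $0,1,-1,2,-2,\dots$, replace $R$ by $3^dR$, and compare with (2). ∎

### A.2 Proof of Lemma 14

Choose an $\eta$-net $S\subset\mathcal K$ with $\#S\le(1+2N/\eta)^N$. Let $f$ be uniform on a nonempty subset $S'\subset S$, and take $y$ from the hypothesis. By Markov's inequality, the event $\|f-y\|\le\gamma+\eta$ has probability at least $\eta/(\gamma+\eta)$. By (5), its probability under the product of the laws of $f$ and $y$ is at least
$$
\vartheta=\exp\big(-(I_0+\ln2)(\gamma+\eta)/\eta\big).
$$
Thus some ball of radius $\gamma+\eta$ contains at least a fraction $\vartheta$ of $S'$. Repeating this on the points not yet covered, we cover $S$ by at most $1+\vartheta^{-1}\ln\#S$ such balls. Enlarging their radii by $\eta$ covers $\mathcal K$. ∎

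### A.3 Proof of Lemma 15

For a standard Gaussian $\xi$, the variable $\phi_q(\xi)$ has $L^{q'}$-norm one and a finite second moment. This gives the first two assertions.

The function $\phi_q$ is odd and $\mathbb E[\xi\phi_q(\xi)]=\gamma_q$. Hence the Hermite expansion of $\phi_q(z)-\gamma_qz$ contains only degrees at least three. Let $\rho$ be the covariance function of $G$. By Mehler's formula, the covariance function of $u_q$ is bounded in modulus by $C|\rho|^3$. Therefore, for every $k$,
$$
\mathbb E|\hat u_q(k)|^2\le C\int|\rho|^3\le C\Big(\int\rho^2\int\rho^4\Big)^{1/2}\le C\Big(\frac1N\cdot\frac{\mathsf E(\Lambda)}{N^4}\Big)^{1/2}=o(1/N).\qquad∎
$$

### A.4 Proof of Lemma 16

By [K1], the Hilbertian ellipsoid with semi-axes $m^{-r}$, $m\ge1$, each taken twice, has entropy at most $2r(1+\eta)\varepsilon^{-1/r}+C_\eta$ for *all* $\varepsilon>0$. On each cell, $T_\lambda$ has singular values $M^{2r}m^{-r}$, $M\le m<M^3$, each taken twice. Hence the image of $\{f\in V_c:|f|_c\le\omega\}$ has entropy at most
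$$
2r(1+\eta)M^2(\omega/\varrho)^{1/r}+C_\eta \tag{28}
$$
at radius $\varrho$ in the norm $|\cdot|_c$.

For $f\in\mathcal B_{[\underline p]}$, let $\omega_c$ be the least positive integer multiple of $\eta$ with $\omega_c\ge|f|_c$. Then
$$
\Big(\frac1K\sum_c\omega_c^{\underline p}\Big)^{1/\underline p}\le1+\eta.
$$
The positive integers $\omega_c/\eta$ sum to at most $K(1+\eta)/\eta$. So at most $2^{K(1+\eta)/\eta}$ vectors $\omega$ occur.

For each such $\omega$, use the radius $\varrho_c=\omega_c^{\underline p/\bar q}$ in cell $c$. The resulting product covering has radius at most $1+\eta$ in $\|\cdot\|_{[\bar q]}$. Condition (13) reads $r>1/\underline p-1/\bar q$, so that $(1-\underline p/\bar q)/r\le\underline p\le2$. By Jensen's inequality,
$$
\frac1K\sum_c(\omega_c/\varrho_c)^{1/r}=\frac1K\sum_c\omega_c^{(1-\underline p/\bar q)/r}\le(1+\eta)^2.
$$
Summing (28) over the cells and taking the union over $\omega$ proves the lemma. ∎

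### A.5 Proof of Lemma 17

By (13), we can write $r=r_0+r_1+r_2$ with
$$
0<r_0\le\tfrac12,\qquad r_1>1/\underline p-\tfrac12,\qquad r_2>\tfrac12-1/\bar q.
$$
Then $T_\mu-R^{-r}T_\lambda=J_{r_2}T_uJ_{r_1}$, where $u_k=|k|_\times^{r_1+r_2}(\mu_k-R^{-r}\lambda_k)$.

For large $R$, Definition 2 and Lemma 7 give $|u_k|\le C|k|_\times^{-r_0}$ for all $k$. On $\Sigma$, they give the better bound
$$
|u_k|\le CM^{-1}|k|_\times^{-r_0}\le CM^{r_0-1}R^{-r_0}.
$$
Let $\Xi=\mathcal H(MR/2)\setminus\Sigma$ and $\varrho=C(MR)^{-r_0}$, with $C$ large enough. Then $|u_k|\le\varrho$ off $\Xi$. Moreover, $P_\Xi T_u\mathcal B_2$ lies in the ellipsoid with semi-axes $\varrho(MR/|k|_\times)^{r_0}\ge\varrho$, $k\in\Xi$. The standard volume bound gives
$$
H(2\varrho;T_u\mathcal B_2,\|\cdot\|_2)\le\sum_{k\in\Xi}\ln\big(3(MR/|k|_\times)^{r_0}\big)\le C\,\frac{\ln M}M\,n(R).
$$
In the last step, we used $\#\Xi\le n(3R/M)$ to replace $\Xi$ by $\mathcal H(3R/M)$, and then (2). For large $M$, this bound is at most $\eta\,n(R)$.

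By [K2], there is a constant $A=A(\eta)$ such that, for large $R$,
$$
H(AR^{-r_1};J_{r_1}\mathcal B_p,\|\cdot\|_2)\le\eta\,n(R),\qquad H(AR^{-r_2};J_{r_2}\mathcal B_2,\|\cdot\|_q)\le\eta\,n(R).
$$
Composing the three coverings and multiplying by $R^r$, we cover $\mathcal E_p(R^r\mu-\lambda)$ by at most $e^{3\eta n(R)}$ $L^q$-balls of radius $2CA^2M^{-r_0}$. This radius is at most $\eta$ for large $M$. ∎
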